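# Exact Self-Consistent A.C. Admittance of a Two-Dimensional Quantum Point Contact

Claude

*Autonomous unpublished manuscript*

## Abstract

We calculate the admittance of an adiabatic quantum point contact (QPC) at arbitrary frequency, with the internal field determined self-consistently from local charge neutrality. For a many-mode constriction of half-width $d_0\cosh(x/a)$, the kinetic equation for the propagating and reflected modes is solved exactly, with an arbitrary relaxation rate for each angular harmonic of the distribution. The field profile depends neither on the frequency nor on the collisions. The exact equivalent circuit is an infinite ladder whose inductances and capacitances decrease as $1/m$. In the ballistic case the admittance is expressed through digamma functions, and its real part is $G_S(\pi\omega/\Omega)/\sinh(\pi\omega/\Omega)$, where $G_S$ is the Sharvin conductance and $\Omega=v_F/a$.

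We prove, with an error estimate, that the admittance of a finite contact with quantized modes converges to the many-mode solution when there is a single, arbitrarily small, relaxation rate. A closed form is also obtained for the saddle-point contact.

## I. Introduction

Split gates make it possible to squeeze a two-dimensional electron gas into a constriction much shorter than the mean free path. The d.c. conductance of such a quantum point contact is quantized [1]. In a smooth constriction this happens because each transverse mode is either transmitted or reflected as a whole [2], and the distribution of the electric field does not enter the result.

The a.c. response does depend on the field, which must be found together with the current. Büttiker [3] gave a general self-consistent theory to first order in frequency, $Y=G-i\omega{\cal E}$, where ${\cal E}$ is the emittance. Christen and Büttiker [4] applied it to a QPC, representing the potential by two discrete values. Aronov, Berman, Campbell and Dudiy [5] derived a kinetic equation for the partial Wigner function of each mode. They separated ${\cal E}$ into an inductance of the propagating modes and a capacitance of the reflected ones. Their result is also of first order in $\omega$, and the capacitance contains integrals of an undetermined field. They left the self-consistent problem at higher frequencies open.

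That problem was later approached numerically [6], and there are Green function simulations of the a.c. response [7]. The self-consistent field of an adiabatic constriction was studied analytically at low frequency [8]. Blanter and Büttiker [9] obtained the frequency dependence for a locally neutral wire, but their wire is uniform and has no reflected modes. Kinetic inductance has also been discussed for metallic point contacts and for viscous flow in a channel [10].

The static problem with collisions is closely related. The crossovers from ballistic to ohmic flow [11] and from ballistic to viscous flow [12] through an aperture have been treated variationally or numerically. Stern *et al.* [13] studied the static kinetic equation on a surface of revolution of radius $r_0\cosh(z/a)$, which in the adiabatic limit is equivalent to the geometry used below. They solved it without collisions, and to leading order in a short electron-electron mean free path. We know of no earlier closed-form self-consistent admittance, valid at all frequencies, for a constriction with both propagating and reflected modes.

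In the present paper we obtain such a result. In Section II we close the kinetic equation of Ref. [5] by the neutrality condition and establish the general properties of its solution. In Section III we first find the emittance for any shape and any number of modes. We then solve the many-mode problem exactly for $d=d_0\cosh(x/a)$, construct the equivalent circuit, and bound the corrections due to quantization and finite length. The saddle-point contact is treated at the end of that section. Section IV contains the conclusions.

## II. Kinetic Equations in a Screened Constriction

Consider a degenerate electron gas between hard walls, $|y|<d(x)$. The function $d(x)$ is smooth and even, and $0<d'(x)\ll1$ for $0<x\le L$. Reservoirs at $x=\mp L$ are held at the voltages $\pm\frac12Ve^{-i\omega t}$. We write

$$
g=\frac{2e^2}{h},\qquad d_0=d(0),\qquad w=\frac{d(x)}{d_0},\qquad M=\frac{2k_Fd_0}{\pi},\qquad G_S=gM,
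$$

and assume that $M>1$ is not an integer. Mode $n$ is present where $n<Mw$, and its velocity at the Fermi level is

$$
v_n=v_Fc_n,\qquad c_n=\sqrt{1-(n/Mw)^2}. \tag{1}
$$

The modes with $n\le{\cal N}=[M]$ propagate, and the others are reflected.

We write the nonequilibrium part of the partial Wigner function as $e(\psi_n^\pm-\phi)\,\delta(\varepsilon-\mu)$. Here $\phi(x)$ is the electric potential averaged across the channel, and $\psi_n^\pm(x)$ are the electrochemical potentials of right- and left-moving electrons. The linearized semiclassical equation of Ref. [5], with relaxation rate $\nu$, becomes

$$
\pm v_n\,\partial_x\psi_n^\pm+(\nu-i\omega)(\psi_n^\pm-\phi)=0, \tag{2}
$$

with $\psi_n^+=\psi_n^-$ at a turning point. The charge per unit length and the current are

$$
\rho=g\sum_n\frac{\psi_n^++\psi_n^--2\phi}{v_n},\qquad I=gJ[\psi],\qquad J[\psi]=\sum_n(\psi_n^+-\psi_n^-). \tag{3}
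$$

As in Ref. [9], we take the strong-screening limit of the Poisson equation, $\rho=0$. This presupposes a screening length short compared with the constriction, and frequencies below the plasma frequencies of the structure. Stray geometric capacitances are not included. No restriction is placed on the product of $\omega$ and the transit time. Neutrality gives

$$
\phi=P\psi\equiv\frac{\sum_n(\psi_n^++\psi_n^-)/c_n}{2\sum_n1/c_n}, \tag{4}
$$

and Eq. (2) then shows that $I$ is independent of $x$.

Let $a$ be the length scale of the constriction, and put

$$
u=\frac xa,\qquad U=\frac La,\qquad \Omega=\frac{v_F}{a},\qquad s=\frac{\nu-i\omega}{\Omega}.
$$

The operator $K=\pm c_n\partial_u$ is the derivative along a trajectory with respect to the time $t$, measured in units of $1/\Omega$. Unless $V$ is written explicitly, we set $V=1$. The self-consistent problem is

$$
K\psi+s(1-P)\psi=0,\qquad \psi_{\rm in}=b, \tag{5}
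$$

where $b=\frac12$ at the left reservoir and $b=-\frac12$ at the right one. Let $\sum_e$ denote the sum over both reservoirs and over all modes present there. Averaging the currents at the two ends gives

$$
Y=g\sum_e b\,(b-\psi_{\rm out}). \tag{6}
$$

We need four properties of Eq. (5). To state them, we denote the time integral over all trajectories by $\langle\!\langle A\rangle\!\rangle=\sum_{n,\pm}\int A_n^\pm\,du/c_n$. The operator $P$ is an orthogonal projector for the norm $\|A\|^2=\langle\!\langle|A|^2\rangle\!\rangle$.

*First, the solution exists, is unique, and is analytic in $s$, both for ${\rm Re}\,s>0$ and near $s=0$.* There are finitely many trajectories, each of finite duration. Hence integration along them, $K^{-1}$, is a compact operator. Equation (5) is the Fredholm equation $\psi+sK^{-1}(1-P)\psi=\psi^{(0)}$, where $\psi^{(0)}$ equals the incoming value $b$ on each trajectory. For small $|s|$ it is solved by iteration. For ${\rm Re}\,s>0$ we multiply Eq. (5) by $\psi^*$ and integrate:

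$$
\tfrac12\sum_e\left(|\psi_{\rm in}|^2-|\psi_{\rm out}|^2\right)={\rm Re}\,s\,\|(1-P)\psi\|^2 . \tag{7}
$$

If $\psi_{\rm in}=0$, this forces $(1-P)\psi=0$, hence $K\psi=0$ and $\psi=0$. The Fredholm alternative gives the claim.

*Second, ${\rm Re}\,Y\ge0$ for ${\rm Re}\,s>0$.* Indeed, Eqs. (6) and (7) give

$$
{\rm Re}\,Y/g=\tfrac12\sum_e|b-\psi_{\rm out}|^2+{\rm Re}\,s\,\|(1-P)\psi\|^2 .
$$

*Third, for real $s>0$,*

$$
|\psi|\le\tfrac12,\qquad|\phi|\le\tfrac12,\qquad \sum_e|b-\psi_{\rm out}|=2Y/g\le2{\cal N}. \tag{8}
$$

At a time $t$ after an electron enters, Eq. (5) gives $|\psi|\le\frac12e^{-st}+(1-e^{-st})\max|\psi|$. Applied at the point of the maximum, this proves the first bound. The rest follows from Eqs. (4) and (6), and from Eq. (3) at $x=0$.

*Fourth, any trial function $\chi$ that is differentiable along the trajectories satisfies*

$$
\frac Yg=\frac{J[\chi](-U)+J[\chi](U)}2+\langle\!\langle\tilde\psi\,[K+s(1-P)]\chi\rangle\!\rangle-\sum_e(\chi_{\rm in}-b)(b-\psi_{\rm out}). \tag{9}
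$$

Here $\tilde\psi_n^\pm=\psi_n^\mp$ is the exact solution with reversed velocities. It obeys $K\tilde\psi=s(1-P)\tilde\psi$, so integration by parts reduces the middle term to $\sum_e(b\chi_{\rm out}-\psi_{\rm out}\chi_{\rm in})$. The first term equals $\sum_eb(\chi_{\rm in}-\chi_{\rm out})$. The three terms then add up to the sum in Eq. (6).

We now pass to many modes and distant reservoirs; the error of this step is bounded in Section III. Put $n=Mw\sin\theta$, $\psi^+=\psi(u,\theta)$ and $\psi^-=\psi(u,\pi-\theta)$, and continue $\psi$ evenly in $\theta$. When sums are replaced by integrals, $P$ becomes the angular average $\langle\cdots\rangle$, and

$$
K\psi+\hat z\psi=0,\qquad K=\cos\theta\,\partial_u-\frac{w'}{w}\sin\theta\,\partial_\theta , \tag{10}
$$

$$
\phi=\langle\psi\rangle,\qquad I=\pi G_S\,w\,\langle\psi\cos\theta\rangle . \tag{11}
$$

Equation (5) corresponds to $\hat z=s(1-P)$. We allow a general isotropic, position-independent collision integral, for which $\hat z$ multiplies the $m$-th angular harmonic by

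$$
z_0=0,\qquad z_m=(\nu_m-i\omega)/\Omega\quad(m\ge1).
$$

We assume that the rates are bounded and that ${\rm Re}\,z_m\ge\epsilon>0$ for $m\ge1$. Vanishing rates are understood as limits. The solution must have the prescribed voltage drop and a finite dissipation:

$$
\phi(\mp\infty)=\pm V/2,\qquad\int w\,\langle|\psi-\phi|^2\rangle\,du<\infty . \tag{12}
$$

These conditions determine it uniquely. For the difference of two solutions, Eq. (10) gives

$$
\frac{d}{du}\left[\frac{2\,{\rm Re}(\phi^*I)}{\pi G_S}+w\langle|\psi-\phi|^2\cos\theta\rangle\right]=-2w\,{\rm Re}\langle\psi^*\hat z\psi\rangle\le-2\epsilon w\langle|\psi-\phi|^2\rangle .
$$

The current is constant and the difference has $V=0$. By Eq. (12), the bracket therefore tends to zero along suitable sequences $u\to\pm\infty$. Hence $\psi=\phi$, and Eq. (10) gives $\phi'=0$, so that $\psi=0$.

## III. The Admittance of the Screened QPC

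We begin with the first order in frequency, for arbitrary $d(x)$ and ${\cal N}$, and with $\nu=0$. Let $D_o(x)$ and $D_c(x)$ be the sums of $1/v_n$ over the open and the closed modes present at $x$, and let $D=D_o+D_c$. The static solution $\psi^{(0)}$ has $\phi=-{\rm sgn}(x)D_c/2D$.

Take $\chi=\psi^{(0)}$ in Eq. (9), and use $\tilde\psi=\tilde\psi^{(0)}+O(s)$. The product $\tilde\psi^{(0)}\psi^{(0)}$ equals $-\frac14$ in an open mode and $\frac14$ in a closed one. Thus $Y=g{\cal N}-i\omega{\cal E}+O(\omega^2)$, where

$$
{\cal E}=\frac g2\int_{-L}^L\left(-D_o+\frac{D_oD_c}{D}\right)dx=-\frac g2\int_{-L}^L\frac{D_o^2}{D}\,dx . \tag{13}
$$

This is Büttiker's emittance [3] evaluated for the present model, and it will serve as a check. Its two terms correspond to the inductive and capacitive parts in Ref. [5], now with no unknown field. Under local neutrality the inductive part always prevails. The emittance changes discontinuously when a mode opens, but it stays bounded as a closed mode approaches its threshold.

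To go beyond the first order, we take

$$
d(x)=d_0\cosh(x/a). \tag{14}
$$

For $a=\tilde L/\sqrt2$ this profile has the same width and curvature at the neck as the profile $d_0\exp(x^2/\tilde L^2)$ of Ref. [5]. Adiabaticity and wide reservoirs are compatible when $d_0\ll d(L)\ll a$. For this shape $K$ generates the geodesic flow on a surface of constant negative curvature. The expansion of such flows in angular harmonics is a classical tool in geometry [14], but the calculation below needs no results from that theory.

Introduce an angle $\beta\in(0,\pi)$ by

$$
\cos\beta=\tanh u,\qquad\sin\beta=1/\cosh u .
$$

Then $d\beta/du=-\sin\beta$ and $w'/w=\cos\beta$. Therefore $K=-\cos\theta\sin\beta\,\partial_\beta-\cos\beta\sin\theta\,\partial_\theta$, and

$$
K(\beta\pm\theta)=-\sin(\beta\pm\theta). \tag{15}
$$

The two angles $\beta\pm\theta$ move independently and obey the same equation. We accordingly look for a solution of d'Alembert form,

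$$
\psi=\frac V{2\pi}\left[\Phi(\beta+\theta)+\Phi(\beta-\theta)\right]-\frac V2,\qquad
\Phi(\alpha)=\alpha+2\sum_{m\ge1}\frac{F_m}{m}\sin m\alpha .
$$

In angular harmonics this reads

$$
\psi=V\left(\frac\beta\pi-\frac12\right)+\frac{2V}\pi\sum_{m\ge1}\frac{F_m}{m}\sin m\beta\,\cos m\theta . \tag{16}
$$

The operator $\hat z$ multiplies $\sin m(\beta\pm\theta)$ by $z_m$, and it annihilates the first term of Eq. (16). By Eq. (15), the kinetic equation is therefore satisfied if

$$
\sin\alpha\;\Phi'(\alpha)=2\sum_{m\ge1}\frac{z_mF_m}{m}\sin m\alpha .
$$

Comparing the coefficients of $\sin m\alpha$, we obtain

$$
F_{m-1}-F_{m+1}=\zeta_mF_m,\qquad\zeta_m=\frac{2z_m}{m},\qquad F_0=1 . \tag{17}
$$

The first condition (12) holds automatically. Since $\int_0^\pi(\sin m\beta/\sin\beta)^2d\beta=\pi m$, the second is equivalent to $\sum_m|F_m|^2/m<\infty$.

To construct such a sequence, truncate Eq. (17) by setting $F_{k+1}=0$. Multiplying by $F_m^*$, summing, and taking the real part gives

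$$
\sum_{m=1}^k{\rm Re}\,\zeta_m\,|F_m|^2={\rm Re}(F_0F_1^*).
$$

With $F_0=0$ this shows that the truncated system is nonsingular. With $F_0=1$ it gives $|F_1|\le1/(2\epsilon)$ and $\sum_m|F_m|^2/m\le1/(4\epsilon^2)$, uniformly in $k$. Every termwise limit point as $k\to\infty$ thus yields a solution of Eqs. (10) and (12). That solution is unique, so the truncations converge.

The potential is the first term of Eq. (16). Hence

$$
\phi(x)=-\frac V\pi\arctan\sinh\frac xa,\qquad E(x)=\frac{V}{\pi a\cosh(x/a)} . \tag{18}
$$

At $\omega=\nu_m=0$ this is the static ballistic potential of Ref. [13]. We see that it remains exact *at every frequency and for all relaxation rates*.

Equations (11) and (16) give $I=G_SVF_1$. Solving the truncated system for $F_1$ and letting $k\to\infty$, we arrive at our main result:

$$
\boxed{\;Y(\omega)=\cfrac{G_S}{\zeta_1+\cfrac1{\zeta_2+\cfrac1{\zeta_3+\cdots}}}\;,\qquad\zeta_m=\frac{2(\nu_m-i\omega)}{m\,\Omega}\;} \tag{19}
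$$

This is the admittance of a ladder circuit. Each odd harmonic supplies a series inductance $\Lambda_m$ with a series resistance $\nu_m\Lambda_m$. Each even harmonic supplies a shunt capacitance $C_m$ with a leakage conductance $\nu_mC_m$. In SI units,

$$
\Lambda_m=\frac{2}{m\,\Omega G_S}\quad(m=1,3,\dots),\qquad C_m=\frac{2G_S}{m\,\Omega}\quad(m=2,4,\dots). \tag{20}
$$

For the single relaxation rate of Ref. [5], $z_m=s$, the fraction can be summed. The function $\tau(t)=\tanh(t/2)$ satisfies $d\tau^m/dt=\frac m2(\tau^{m-1}-\tau^{m+1})$. Therefore Eq. (17) is solved by

$$
F_m=s\int_0^\infty e^{-st}\tanh^m(t/2)\,dt . \tag{21}
$$

The sum $\sum_m|F_m|^2/m$ is finite by the Schwarz inequality, because $\sum_m\tau^{2m}/m=2\ln\cosh(t/2)\le t$. Expanding $\tanh(t/2)$ in powers of $e^{-t}$, we obtain $Y=G_S\,y(s)$ with

$$
y(s)=\int_0^\infty\frac{e^{-st}\,dt}{2\cosh^2(t/2)}=1-s\left[\Psi\!\left(1+\frac s2\right)-\Psi\!\left(\frac{1+s}2\right)\right], \tag{22}
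$$

where $\Psi$ is the digamma function.

In the ballistic limit, Eq. (21) means that the current following a voltage step is $G_SV\tanh(t/2)$, with $t$ in units of $a/v_F$. The cosine transform in Eq. (22) gives

$$
{\rm Re}\,Y(\omega)=G_S\,\frac{\pi\omega/\Omega}{\sinh(\pi\omega/\Omega)} . \tag{23}
$$

The sine transform of a positive decreasing function is positive, so the response is inductive at all frequencies. The resonances of a uniform wire with several modes [9] are absent.

At low frequency $y=1-2s\ln2+O(s^2)$, so ${\cal E}=-2\ln2\;G_S/\Omega$. This can be checked independently. For many modes $D_o=(Mw/v_F)\arcsin(1/w)$ and $D=\pi Mw/2v_F$, and Eq. (13) gives

$$
{\cal E}=-\frac{2G_S}{\pi\Omega}\int_0^{\pi/2}\frac{\beta^2\,d\beta}{\sin^2\beta}=-2\ln2\,\frac{G_S}{\Omega}.
$$

At high frequency only $\Lambda_1$ remains. It equals the Drude inductance $(m^*/n_se^2)\int dx/2d(x)$, where $m^*$ is the electron mass and $n_s=k_F^2/2\pi$.

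Equation (19) also covers electron-electron collisions. Let $\nu_1=\nu$ and $\nu_m=\nu+\nu_{ee}$ for $m\ge2$. Only the first element of the ladder then differs from the single-rate case, so

$$
\frac{G_S}{Y}=\frac1{y(s+s_e)}-2s_e,\qquad s_e=\frac{\nu_{ee}}\Omega . \tag{24}
$$

A similar separation of momentum relaxation is known for static flow in a Corbino disk [15]. Equation (24) describes the whole crossover among the ballistic, ohmic and viscous regimes. For example, at $\omega=\nu=0$,

$$
\frac Y{G_S}=1+2(1-\ln2)s_e+\cdots\quad(s_e\ll1),\qquad \frac Y{G_S}=s_e+\frac3{2s_e}+\cdots\quad(s_e\gg1).
$$

The leading term at large $s_e$ reproduces the decrease of the resistance as $1/a$ found in Ref. [13].

The shape (14) is the only one with $w\to\infty$ and a bounded field for which the many-mode potential is independent of $s$. At $s=0$ any such shape has $\phi=-(V/\pi)\arccos(1/w)$ for $u>0$. If $\phi$ does not depend on $s$, then $s(\psi-\phi)\to-\phi'\cos\theta$ as $s\to+\infty$, and current conservation requires $w\phi'={\rm const}$. Together these give $w'={\rm const}\cdot\sqrt{w^2-1}$, whose increasing solution is Eq. (14).

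We now return to the finite contact with quantized modes, Eq. (5), for the shape (14). Let $\delta$ be the distance from $M$ to the nearest integer. We exclude only exponentially narrow neighborhoods of the thresholds, by assuming $\delta\ge e^{-\sqrt M}$. We shall prove that, for real $s>0$,

$$
\left|\frac Y{G_S}-y(s)\right|\le\frac{C(1+s)}{\sqrt M}+\frac{d_0}{d(L)}, \tag{25}
$$

where $C$ denotes absolute constants.

As the trial function $\chi$ in Eq. (9) we take the many-mode solution at the angles $\theta_n$ and $\pi-\theta_n$, where $\sin\theta_n=n/B$ and $B=Mw$. Denote the potential (18) by $\phi_0$. Since $K$ conserves $w\sin\theta$, we have $K\chi+s(\chi-\phi_0)=0$ in every mode. The function $\chi$ is bounded, by Eq. (21) and $|\sum_m\tau^m\sin(m\alpha)/m|\le\pi/2$. Integrating along a trajectory, and using $K^2\sinh u=\sinh u$, we find

$$
\chi(u,\theta)=s\int_0^\infty e^{-st}\phi_0(u_t)\,dt,\qquad\sinh u_t=\sinh u\cosh t-\cosh u\cos\theta\sinh t . \tag{26}
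$$

In particular, $\chi$ decreases with $\theta$ on $[0,\pi]$.

On the discrete modes $\chi$ violates neutrality by the amount

$$
r(u)=\sum_n\frac{H(\theta_n)}{\cos\theta_n},\qquad H(\theta)=\chi(\theta)+\chi(\pi-\theta)-2\phi_0,\qquad\int_0^{\pi/2}H\,d\theta=0 .
$$

The middle term of Eq. (9) equals $-s\int\phi\,r\,du$, and $dJ[\chi]/du=-sr$. An incoming trajectory in Eq. (26) has $|u_t|\ge U$, so

$$
|\chi_{\rm in}-b|\le\frac1\pi\arcsin\frac1{w(U)}\le\frac1{2w(U)} .
$$

Finally, $J[\chi](0)$ is a Riemann sum of a monotonic function with values in $[0,1]$. It differs from the corresponding integral, $My(s)$, by at most 1. With Eq. (8), the identity (9) now gives

$$
\left|\frac Yg-My(s)\right|\le1+s\int_{-\infty}^{\infty}|r|\,du+\frac M{w(U)} . \tag{27}
$$

It remains to bound $r$. It is odd in $u$, so let $u\ge0$. The function $\eta=\phi_0+\frac12$ lies between 0 and 1, and $\eta(u)\le1/(2\cosh u)$ for $u\ge0$. The largest value of $\chi+\frac12$ is reached at $\theta=0$ and equals

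$$
A(u)=s\int_0^\infty e^{-st}\eta(u-t)\,dt,\qquad\text{so that}\qquad\int_0^\infty A\,du\le1+\frac1s .
$$

For $\theta\ge\pi/3$ we have $0\le\chi+\frac12\le2/w$. This is trivial for $u\le1$, and for $u\ge1$ it follows from $\sinh u_t\ge w/4$. Hence the total variation of $H$ is at most $A$ on $[0,\pi/3]$ and at most $2/w$ on $[\pi/3,\pi/2]$. Also $|H(\pi/2)|\le4/w$.

Next put $W(\theta)=\sum_{\theta_n\le\theta}1/\cos\theta_n-B\theta$. This is the difference between the sum and the integral of the increasing function $(1-n^2/B^2)^{-1/2}$. It is bounded above by the last term of the sum, and below by minus the integral over the last incomplete unit interval. Therefore

$$
|W|\le1/\cos\theta,\qquad|W|\le2\sqrt{B/\{B\}},
$$

where $\{B\}$ is the fractional part of $B$. Integrating $r=\int H\,dW$ by parts, we obtain

$$
|r|\le2A+\frac{12}{w}\sqrt{\frac B{\{B\}}} .
$$

For the last term,

$$
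\int_0^\infty\frac{du}w\sqrt{\frac B{\{B\}}}=M\int_M^\infty\frac{dB}{\sqrt{B(B^2-M^2)\{B\}}}\le C\left(\ln\frac1\delta+\sqrt M\right).
$$

To see this, split the range of $B$ at the integers. Each of the first two intervals contributes at most $\int_0^1dq/\sqrt{q(q+\delta)}$. On the others, $\{B\}^{-1/2}$ has mean 2 and the remaining factor decreases, so together they contribute at most $2\int_0^\infty\sqrt{M/w}\,du$. Substitution in Eq. (27) proves Eq. (25).

The functions $Y/G_S$ are analytic and have a nonnegative real part for ${\rm Re}\,s>0$, so they form a normal family. By Vitali's theorem, their convergence on the real axis implies uniform convergence on compact subsets of this half-plane. Thus, for any $\nu>0$ and any bounded range of frequencies, $Y/G_S\to y(s)$ as $M\to\infty$ and $d(L)/d_0\to\infty$, however the two limits are combined.

We finally consider the saddle-point contact [16], with $\varepsilon_n(x)=\hbar\omega_y(n-\frac12)-\frac12m^*\Omega^2x^2$. Here $\Omega$ is the curvature frequency of the barrier, and $\mu$ is measured from the saddle. We keep Eqs. (2) and (3), with one potential for each cross-section and $\rho=0$, and take $M=\mu/\hbar\omega_y\gg1$.

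Put $v_0=\sqrt{2\mu/m^*}$, $X=\Omega x/v_0=\sinh u$ and $\xi=\pm v_n/v_0$. Then $\xi^2=\cosh^2u-(n-\frac12)/M$, so a sum over modes becomes $2M\int|\xi|\,d\xi$. Consequently $P$ is the uniform average over $|\xi|<\cosh u$, and $I=2G_S\int\xi\psi\,d\xi$ with $G_S=gM$. The bounded solution of Eq. (2) is

$$
\psi=s\int_0^\infty e^{-st}\,\phi(X\cosh t-\xi\sinh t)\,dt .
$$

Choose $\phi(X)=-\frac12VX/\sqrt{1+X^2}=-\frac12V\tanh u$. The argument of $\phi$ in the integrand ranges from $\sinh(u-t)$ to $\sinh(u+t)$, so for every $t$

$$
P\,\phi(X\cosh t-\xi\sinh t)=-\frac V2\,\frac{\cosh(u+t)-\cosh(u-t)}{2\cosh u\,\sinh t}=\phi(X).
$$

Hence $P\psi=\phi$, and this potential is self-consistent at all frequencies. The uniqueness argument of Section II applies, with $\cos\theta=\xi/\cosh u$ and the weight $\cosh^2u\,\sin\theta$ in place of $w$.

The current can be evaluated at $X=0$, using

$$
\int_{-1}^1\frac{\xi^2\sinh t\;d\xi}{\sqrt{1+\xi^2\sinh^2t}}=\coth t-\frac t{\sinh^2t}=\frac d{dt}(t\coth t).
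$$

Expanding $\coth t$ in powers of $e^{-2t}$, we obtain

$$
\frac Y{G_S}=1-s+\frac{s^2}2\,\Psi'\!\left(1+\frac s2\right). \tag{28}
$$

In the ballistic limit this gives ${\cal E}=-G_S/\Omega$. The reflection formula for $\Psi'$ gives

$$
{\rm Re}\,Y=G_S\left[\frac{\pi\omega/2\Omega}{\sinh(\pi\omega/2\Omega)}\right]^2 . \tag{29}
$$

## IV. Conclusions

We have solved the self-consistent a.c. problem for two many-mode point contacts, the hard-wall constriction (14) and the saddle point. In both, the field profile is independent of frequency, and the admittance has a closed form, Eqs. (22) and (28). For the hard-wall contact the solution extends to arbitrary angular relaxation rates. The low-frequency circuit of Ref. [5] is then replaced by the exact ladder (20), whose elements contain neither an unknown field nor the distance to the reservoirs.

The frequency dependence measures the longitudinal curvature of the constriction, which does not affect the ballistic d.c. plateaus. According to Eq. (23), ${\rm Re}\,Y$ falls to half of its static value at $\omega\approx0.69\,\Omega$. For $v_F=2\times10^7$ cm/s and $a=1\,\mu$m this is about 22 GHz.

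The results are exact within the semiclassical, adiabatic, locally neutral model in linear response, and the closed forms require many modes. For a few modes we have established unique solvability and the emittance (13), but not a closed form at finite frequency. Tunneling near the mode thresholds and plasma resonances of the leads lie outside the model.

## References

1. B. J. van Wees *et al.*, Phys. Rev. Lett. **60**, 848 (1988); D. A. Wharam *et al.*, J. Phys. C **21**, L209 (1988).
2. L. I. Glazman, G. B. Lesovik, D. E. Khmel'nitskii, and R. I. Shekhter, JETP Lett. **48**, 238 (1988).
3. M. Büttiker, J. Phys.: Condens. Matter **5**, 9361 (1993).
4. T. Christen and M. Büttiker, Phys. Rev. Lett. **77**, 143 (1996).
5. I. E. Aronov, G. P. Berman, D. K. Campbell, and S. V. Dudiy, J. Phys.: Condens. Matter **9**, 5089 (1997); cond-mat/9610208.
6. I. E. Aronov, N. N. Beletskii, G. P. Berman, D. K. Campbell, G. D. Doolen, and S. V. Dudiy, Phys. Rev. B **58**, 9894 (1998).
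7. K. Sasaoka *et al.*, Phys. Rev. B **84**, 125403 (2011); O. Shevtsov and X. Waintal, arXiv:1211.2768.
8. A. Kamenev and W. Kohn, Phys. Rev. B **63**, 155304 (2001).
9. Ya. M. Blanter and M. Büttiker, Europhys. Lett. **42**, 535 (1998).
10. I. O. Kulik, A. N. Omelyanchuk, and I. G. Tuluzov, Sov. J. Low Temp. Phys. **8**, 386 (1982); A. A. Grigorev and A. N. Afanasiev, arXiv:2611.29645.
11. G. Wexler, Proc. Phys. Soc. **89**, 927 (1966); B. Nikolić and P. B. Allen, Phys. Rev. B **60**, 3963 (1999).
12. H. Guo, E. Ilseven, G. Falkovich, and L. S. Levitov, Proc. Natl. Acad. Sci. USA **114**, 3068 (2017).
13. A. Stern, T. Scaffidi, O. Reuven, C. Kumar, J. Birkbeck, and S. Ilani, Phys. Rev. Lett. **129**, 157701 (2022); arXiv:2110.15369.
14. V. Guillemin and D. Kazhdan, Topology **19**, 301 (1980).
15. C. Kumar *et al.*, Nature **609**, 276 (2022).
16. M. Büttiker, Phys. Rev. B **41**, 7906 (1990).
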